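\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fF}{\mathfrak F}
\newcommand{\GO}{\mathfrak G^{\mathsf O}}
\newcommand{\GQO}{GQ^{\mathsf O}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\row}{\mathfrak{row}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\lh}{\hat\ell}

\begin{document}
\title{Signed Hecke words and orthogonal Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
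\maketitle

\begin{abstract}
Marberg used shifted Hecke insertion to expand certain symmetric functions indexed by involutions into $K$-theoretic Schur $P$-functions. He left open the problem of finding the $K$-theory representatives for orbit closures of the orthogonal group in the flag variety, along with their stable limits. We solve this problem for all involutions by attaching signs to fixed points. The stable limits exist, and we expand them into $K$-theoretic Schur $Q$-functions by a signed count of increasing shifted tableaux. Contrary to an expectation of Marberg and Pawlowski, negative coefficients occur. The expansion becomes positive when each orbit closure is replaced by a resolution of singularities. As an application, we obtain a Littlewood--Richardson rule for the $K$-theory of the Lagrangian Grassmannian.
\end{abstract}

\section{Introduction}

\subsection{Signed Hecke words}

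Let $S_\ZZ$ be the group generated by the transpositions $s_i=(i,i+1)$ for $i\in\ZZ$. Write $S_n$ for the subgroup permuting $[n]=\{1,\dots,n\}$, let $S_\infty=\bigcup_nS_n$, and let $I_n$ be the set of involutions in $S_n$. A sequence of integers $i_1\cdots i_l$ is a \emph{Hecke word} for $w$ if $w=s_{i_1}\circ\cdots\circ s_{i_l}$, where $\circ$ is the Demazure product.

A \emph{signed involution} is a pair $\gamma=(z,S)$ in which $z=z^{-1}\in S_\ZZ$ and $S$ is a finite set of fixed points of $z$. The points of $S$ have sign $-$ and the other fixed points have sign $+$. We identify $z$ with $(z,\varnothing)$. The \emph{support} of $\gamma$ is $S\cup\{i:z(i)\ne i\}$. We set $\lh(\gamma)=\frac12(\ell(z)+\operatorname{cyc}(z))$, where $\operatorname{cyc}(z)$ is the number of 2-cycles. A \emph{sign sequence} is a signed involution $\epsilon=(1,S)$, and $\epsilon_i$ denotes the sign of $i$. For $i\in\ZZ$ define
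\[
\gamma\cdot i=\begin{cases}
(zs_i,\ S\setminus\{i,i+1\})&\text{if $i$ and $i+1$ are fixed points of the same sign,}\\
(s_izs_i,\ s_i(S))&\text{if $z(i)<z(i+1)$ and $i,i+1$ are not both fixed,}\\
\gamma&\text{otherwise.}
\end{cases}
\]
Words act one letter at a time. All Hecke words for $w$ act in the same way (Section~\ref{clan-sect}), so $\gamma\cdot w$ is defined for $w\in S_\ZZ$.

\begin{definition}
A \emph{signed Hecke word} for $\gamma$ is a pair $(\epsilon,v)$, consisting of a sign sequence and a word, such that $\epsilon\cdot v=\gamma$. Let $\mult_\gamma(w)$ be the number of sign sequences $\epsilon$ with $\epsilon\cdot w=\gamma$.
\end{definition}

The orthogonal Hecke words for $z$ in \cite{Mar} are the case in which all signs are $+$.

\subsection{Stable Grothendieck polynomials}

Let $\fG_w$ and $G_w$ be the Grothendieck polynomial and stable Grothendieck polynomial of $w$, with parameter $\beta$. Let $GP_\lambda$ and $GQ_\lambda$ be the $K$-theoretic Schur $P$- and $Q$-functions of Ikeda and Naruse \cite{IN}. Building on \cite{BKSTY}, Marberg \cite[Theorem 1.9]{Mar} proved that the $GP$-coefficients of $\sum_{1\cdot w=z}\beta^{\ell(w)-\lh(z)}G_w$ count the increasing shifted tableaux $T$ whose row reading word satisfies $1\cdot\row(T)=z$. We consider the finite sums
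\[
F_\gamma=\sum_{w\in S_\ZZ}\mult_\gamma(w)\,\beta^{\ell(w)-\lh(\gamma)}G_w
\qquad\text{and}\qquad
\fF_\gamma=\sum_{w\in S_\infty}\mult_\gamma(w)\,\beta^{\ell(w)-\lh(\gamma)}\fG_w .
\]

\begin{definition}
For strict partitions $\lambda\subseteq\nu$, let $b_\gamma(\nu/\lambda)$ be the number of pairs $(\epsilon,T)$, where $\epsilon$ is a sign sequence and $T$ is an increasing tableau of shifted shape $\nu/\lambda$ with entries in $\ZZ$, such that
\[
\epsilon\cdot\row(T)=\gamma\qquad\text{and}\qquad\epsilon_{d+1}=+\ \text{ for each entry $d$ on the main diagonal of $T$.}
\]
\end{definition}

\begin{theorem}\label{main-thm}
If $\gamma$ is a signed involution and $\lambda$ is a strict partition, then
\[
F_\gamma\cdot GQ_\lambda=\sum_\nu b_\gamma(\nu/\lambda)\,\beta^{|\nu|-|\lambda|-\lh(\gamma)}\,GQ_\nu,
\]
and the sum is finite.
\end{theorem}

For a strict partition $\mu$, let $T_\mu$ be the shifted tableau of shape $\mu$ with $i+j-1$ in box $(i,j)$, and let $z_\mu=1\cdot\row(T_\mu)$. We will see that $F_{z_\mu}=GQ_\mu$, which gives the following.

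\begin{corollary}\label{lr-cor}
For all strict partitions, $GQ_\lambda\, GQ_\mu=\sum_\nu b_{z_\mu}(\nu/\lambda)\,\beta^{|\nu|-|\lambda|-|\mu|}\,GQ_\nu$.
\end{corollary}

At $\beta=-1$ these coefficients are the structure constants for the $K$-theory of Lagrangian Grassmannians \cite{IN}. Rules for maximal orthogonal Grassmannians appear in \cite{CTY,BS}. In the Lagrangian case the signs were known from \cite{Brion} and a Pieri rule from \cite{BR}, but we know of no earlier positive rule for all products. A different approach is proposed in \cite{AHHP}; see also \cite{Arroyo}.

\begin{example}
Take $\lambda=\mu=(1)$, so $z_\mu=s_1$. The sign sequence $(1,\varnothing)$ occurs with the reading word $1$. The sign sequence $(1,\{1,2\})$ occurs with the reading words $1$, $01$, $21$, and $201$. Thus $GQ_1^2=2GQ_2+\beta GQ_3+\beta GQ_{21}+\beta^2GQ_{31}$.
\end{example}

\subsection{Orthogonal Grothendieck polynomials}

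The closures $X_z$ of the $\mathsf O_n(\CC)$-orbits in the flag variety $\Fl_n$ are indexed by $z\in I_n$. Their $K$-theory classes are represented by the \emph{orthogonal Grothendieck polynomials} $\GO_z$ of \cite{MP,WY}. Finding these polynomials and their stable limits $\GQO_z=\lim_{m\to\infty}\GO_{1^m\times z}$ is the open problem in \cite[\S1.4]{Mar}. Here $1^m\times z$ is $z$ translated $m$ steps to the right.

Earlier formulas \cite{MP,MW,MMY} require $z$ to be \emph{vexillary}, that is, $2143$-avoiding. Marberg and Pawlowski \cite{MP} showed that $\GQO_z$ is a single $GQ$-function in that case. They expected that $\GQO_z$ always exists and is $GQ$-positive, and in \cite{MP2} they reduced existence to a conjecture about ideals of minors. Marberg and Wen \cite{MW} asked for the $\fG$-expansion of $\GO_z$ in the vexillary case, and noted that its positivity is unknown in general. The problem of finding suitable Hecke words is raised in \cite{Mar2}.

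Our formula involves a partial order. Suppose $\gamma=(z,S)$ is supported in $[n]$. For $p\le q$, let $c_\gamma(p,q)$ be the number of $j\le p$ with $z(j)>q$. Multiply the sign of the $k$th fixed point in $[n]$ by $(-1)^k$, and let $e_\gamma(p)$ be the sum of the resulting signs in $[p]$. Write $\gamma\preceq\gamma'$ if
\[
c_\gamma(p,q)\le c_{\gamma'}(p,q)\quad\text{and}\quad|e_\gamma(p)-e_{\gamma'}(p)|\le c_{\gamma'}(p,p)-c_\gamma(p,p)\qquad\text{for all }1\le p\le q\le n.
\]
For $z\in I_n$, set
\[
m_z(\gamma)=\sum_{x\in I_n,\ z\preceq x\preceq\gamma}(-1)^{\lh(x)-\lh(z)}.
\]

\begin{theorem}\label{orth-thm}
Let $z\in I_n$. The limit $\GQO_z$ exists, and
\[
\GO_z=\sum_\gamma m_z(\gamma)\,\beta^{\lh(\gamma)-\lh(z)}\,\fF_\gamma
\qquad\text{and}\qquad
\GQO_z=\sum_\nu\Bigl(\sum_\gamma m_z(\gamma)\,b_\gamma(\nu)\Bigr)\beta^{|\nu|-\lh(z)}\,GQ_\nu,
\]
where $\gamma$ runs over the signed involutions supported in $[n]$. At $\beta=-1$, the polynomial $\fF_z$ represents the pushforward to $K(\Fl_n)$ of the structure sheaf of any resolution of singularities of $X_z$. If $z$ is vexillary then $\GO_z=\fF_z$.
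\end{theorem}

Thus the expected positivity holds for resolutions. It fails for the orbit closures themselves.

\begin{theorem}\label{counter-thm}
If $z=351624$ then
\[
\GQO_z=2GQ_{32}+\beta GQ_{321}-\beta^2GQ_{43}-\beta^3GQ_{431},
\]
and the coefficient of $\fG_{245613}$ in $\GO_z$ is $-4\beta^2$.
\end{theorem}

This is consistent with Brion's positivity theorem \cite{Brion}, which assumes rational singularities; Pin \cite{Pin} showed that these orbit closures need not be normal or Cohen--Macaulay. We do not classify the $z$ for which $\GQO_z$ is $GQ$-positive, and our formula for $m_z(\gamma)$ is not cancellation-free. Along the way we prove that the minors defining the symmetric matrix Schubert variety of any $z\in I_n$ generate a prime ideal over $\CC$, as conjectured in \cite{MP2}.

Section~\ref{prelim-sect} collects background. Section~\ref{jdt-sect} proves Theorem~\ref{main-thm} and Corollary~\ref{lr-cor}, and is independent of the later sections. Section~\ref{minor-sect} treats the ideals of minors and derives a recurrence for $\GO_z$. Section~\ref{orth-sect} solves this recurrence and proves Theorems~\ref{orth-thm} and~\ref{counter-thm}.

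\section{Preliminaries}\label{prelim-sect}

\subsection{Clans}\label{clan-sect}

If $\gamma\cdot i\ne\gamma$, then $\lh(\gamma\cdot i)=\lh(\gamma)+1$ and $i$ is a descent of the involution underlying $\gamma\cdot i$. For each $i\in[n-1]$, the set $I_n$ is a disjoint union of pairs $\{x,x\cdot i\}$. We call such a pair \emph{real} if $x$ fixes $i$ and $i+1$, and \emph{complex} otherwise. On $I_n$, the relation $x\preceq x'$ just means that $c_x\le c_{x'}$, because $e_x(p)\in\{0,-1\}$ has the parity of $p-c_x(p,p)$.

\begin{lemma}\label{supp-lem}
If $\gamma\cdot i$ is supported in $[N]$, then so is $\gamma$, and $0\le i\le N$.
\end{lemma}

\begin{proof}
One of $i,i+1$ lies in the support of $\gamma\cdot i$, so $0\le i\le N$. The claim is clear for $0<i<N$. If $i\in\{0,N\}$ then $i$ is not a descent of $\gamma\cdot i$, so $\gamma\cdot i=\gamma$.
\end{proof}

After the sign twist used to define $e_\gamma$, a signed involution supported in $[n]$ is a \emph{clan}. It indexes an orbit $Q_\gamma\subseteq\Fl_n$ of a group $\mathrm{GL}_r\times\mathrm{GL}_{n-r}$. Let $\rho_i$ be the $\mathbb P^1$-bundle map on $\Fl_n$ that forgets the subspace of dimension $i$. We use the following known facts \cite{RS,Yam,Wyser}.
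\begin{itemize}
\item The orbit $Q_{\gamma\cdot i}$ is dense in $\rho_i^{-1}\rho_i(Q_\gamma)$, and these operations define an action of the monoid $(S_n,\circ)$. For a complex pair, $\rho_i^{-1}\rho_i(Q_x)=Q_x\sqcup Q_{x\cdot i}$.
\item One has $\gamma\preceq\gamma'$ if and only if $Q_\gamma$ and $Q_{\gamma'}$ are orbits of the same group and $Q_\gamma\subseteq\overline{Q_{\gamma'}}$. This is the main theorem of \cite{Wyser}, whose rank numbers $\gamma(p;\pm)$ equal $\frac12(p-c_\gamma(p,p)\pm e_\gamma(p))$.
\end{itemize}
Since $\overline{Q_{\gamma\cdot i}}=\rho_i^{-1}\rho_i(\overline{Q_\gamma})$, these facts give the following lifting property.

\begin{lemma}\label{lift-lem}
For $x\in I_n$ with $x\cdot i\neq x$, we have $x\preceq\gamma\cdot i$ if and only if $x\cdot i\preceq\gamma\cdot i$. If the pair $\{x,x\cdot i\}$ is complex, then both conditions are equivalent to $x\preceq\gamma$.
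\end{lemma}

\subsection{Tableaux and symmetric functions}

The shifted diagram of a strict partition $\lambda$ is $\{(i,j):i\le j<i+\lambda_i\}$. \emph{Diagonal $c$} consists of the boxes $(i,i+c)$, and diagonal $0$ is the main diagonal. A tableau is \emph{increasing} if its rows and columns strictly increase. The word $\row(T)$ lists the rows from last to first, each from left to right. A \emph{rook strip} is a shifted skew shape with no two boxes in the same row or column. It is \emph{short} if it avoids the main diagonal.

All our identities are homogeneous when $\deg\beta=-1$, so it suffices to prove them for $\beta=1$ or for $\beta=-1$. Take $\beta=1$ here. The coefficient of $x^\alpha$ in $G_w(x_1,\dots,x_n)$ counts the Hecke words $v^1\cdots v^n$ for $w$ in which each $v^j$ is strictly decreasing of length $\alpha_j$. Moreover $G_w=\lim_m\fG_{1^m\times w}$ \cite{FK}.

For $r\le n$ and $f\in\ZZ[x_1,\dots,x_r]$, let
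\begin{equation}\label{Q-eq}
\mathsf Q_r(f)=\frac1{(n-r)!}\sum_{w\in S_n}w\Biggl(f\prod_{i\le r}(2+x_i)\prod_{i\le r,\ i<j\le n}\frac{(1+x_j)(x_i+x_j+x_ix_j)}{x_i-x_j}\Biggr).
\end{equation}
Set $\mathsf Q_r=0$ for $r>n$. By \cite{IN}, if $\lambda$ has $r$ parts then $GQ_\lambda(x_1,\dots,x_n)=\mathsf Q_r(x^\lambda)$. In particular $1+GQ_1=\prod_i(1+x_i)^2$, as the tableau formula \cite[Theorem 9.1]{IN} shows.

\subsection{Grothendieck polynomials}

Now take $\beta=-1$ and write $a_i=1-x_i$. Define
\[
\pi_if=\frac{a_{i+1}f-a_i\,s_if}{a_{i+1}-a_i}.
\]
Then $\pi_i\fG_w=\fG_{ws_i}$ if $w(i)>w(i+1)$, and $\pi_i\fG_w=\fG_w$ otherwise. The ring $K(\Fl_n)$ is the quotient of $\ZZ[x_1,\dots,x_n]$ by the symmetric polynomials without constant term. It has basis $\{\fG_w:w\in S_n\}$, the polynomials $\fG_w$ with $w\in S_{n+1}\setminus S_n$ vanish in it, and $\pi_i$ acts as $\rho_i^*\rho_{i*}$. A polynomial that vanishes in $K(\Fl_n)$ for all large $n$ is zero.

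Write $M_{[p][q]}$ for the upper left $p\times q$ corner of a matrix $M$. The \emph{symmetric matrix Schubert variety} of $z\in I_n$ consists of the symmetric $n\times n$ matrices with $\operatorname{rank}M_{[p][q]}\le\operatorname{rank}z_{[p][q]}$ for all $p,q$. Give the coordinate $u_{pq}$ degree $a_pa_q$. Then $\GO_z$ is the Hilbert series of the reduced coordinate ring of this variety, multiplied by $\prod_{p\le q}(1-a_pa_q)$. It does not depend on $n$, and it represents $[\mathcal O_{X_z}]\in K(\Fl_n)$ \cite{MP}.

\section{Signed jeu de taquin}\label{jdt-sect}

In this section $\beta=1$. We show that the matrix $[b_\gamma(\nu/\lambda)]$ commutes with multiplication by $GQ_1$, and then that this property determines it. Chevalley formulas are commonly used in this way in equivariant Schubert calculus, as in \cite{KT}; in our non-equivariant setting a different uniqueness argument is needed.

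\subsection{Switching}

For a finite set $D\subset\ZZ$, let $w_D$ be the longest element of $\langle s_d:d\in D\rangle$. Then $s_d\circ w_D=w_D\circ s_d=w_D$ for $d\in D$.

Fix a sign sequence $\epsilon$, a sign $\sigma$, and a shifted skew shape. A \emph{$j$-tableau} is an increasing filling of this shape by $\ZZ\sqcup\{\bullet\}$, ordered so that $j-1<\bullet<j$. The \emph{index} of $\bullet$ is $j$. The index of an integer $e$ is $e$ if $e<j$ and $e+1$ if $e\ge j$. A $j$-tableau is \emph{admissible} if $\epsilon_k=\sigma$ whenever $k$ is the index of an entry on the main diagonal. Its \emph{value} is
\[
\epsilon\cdot(w_{D_0}\circ w_{D_1}\circ w_{D_2}\circ\cdots),
\]
where $D_c$ is the set of integer entries on diagonal $c$.

Indices increase by at least $2$ along a diagonal. If $T$ has no $\bullet$, then its value is $\epsilon\cdot\row(T)$, because two entries read in different orders by rows and by diagonals differ by at least $2$.

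The next lemma adapts the switches of Thomas and Yong \cite{TY,CTY} and the invariance of Hecke products in \cite{BS}. The new feature is the rule on the main diagonal.

\begin{lemma}\label{switch-lem}
There is a value-preserving bijection from admissible $j$-tableaux to admissible $(j+1)$-tableaux.
\end{lemma}

\begin{proof}
Divide the boxes containing $\bullet$ or $j$ into edge-connected components. Interchange $\bullet$ and $j$ in every component with at least two boxes. Leave the one-box components unchanged, with one exception: if $\epsilon_j\ne\epsilon_{j+1}$, then also interchange $\bullet$ and $j$ in a one-box component on the main diagonal.

Every box keeps its index, except that the indices $j$ and $j+1$ are exchanged in the unaltered one-box components. So the result is an admissible $(j+1)$-tableau, and the same rule defines the inverse map.

To compare values, we need the identity
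\begin{equation}\label{start-eq}
\epsilon\cdot k(k+1)=\epsilon\cdot(k+1)k=\epsilon\cdot k(k+1)k\qquad\text{if }\epsilon_k=\epsilon_{k+2}.
\end{equation}
If $\epsilon_{k+1}\ne\epsilon_k$ then all three words fix $\epsilon$. Otherwise each creates the cycle $(k,k+2)$ and leaves the sign $\epsilon_k$ at $k+1$.

Consider a $\bullet$ on diagonal $c$ that is adjacent to a $j$, before the switch. We claim that adding $j$ to $D_c$ does not change the value. The set $D_c$ contains neither $j-1$ nor $j$.
\begin{itemize}
\item If $j+1\notin D_c$, then $s_j$ commutes with $w_{D_c}$, and is absorbed by $w_{D_{c-1}}$ or $w_{D_{c+1}}$.
\item If $j+1\in D_c$, then $j+2\notin D_c$, so $w_{D_c\cup\{j\}}=s_j\circ w_{D_c}\circ s_j$. The entry $j+1$ immediately follows $\bullet$ on its diagonal, and the boxes between them contain $j$. When $c>0$ there are two such boxes, so $j\in D_{c-1}\cap D_{c+1}$ and both new factors are absorbed. When $c=0$ we have $j\in D_1$, and admissibility gives $\epsilon_j=\epsilon_{j+2}$, so \eqref{start-eq} applies.
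\end{itemize}
The same claim holds after the switch. The argument is identical, with $j-1$ in place of $j+1$ and $j-2$ in place of $j+2$; on the main diagonal, admissibility now gives $\epsilon_{j-1}=\epsilon_{j+1}$.

Make all of these additions, one at a time, in both tableaux. The resulting sets $D_c$ agree, except that in the exceptional case the two sets $D_0$ differ by $j$. In that case $D_0$ contains neither $j-1$ nor $j+1$, since the exceptional box is a component by itself. So $s_j$ may be applied first, and it fixes $\epsilon$ because $\epsilon_j\ne\epsilon_{j+1}$.
\end{proof}

Fix $\gamma$. After translating, we may assume that it is supported in $[N]$. By Lemma~\ref{supp-lem}, any signed Hecke word for $\gamma$ has $\epsilon$ supported in $[N]$ and letters in $\{0,\dots,N\}$. Hence $b_\gamma(\nu/\lambda)$ is finite, and it vanishes if some row of $\nu/\lambda$ has more than $N+1$ boxes.

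Define matrices indexed by strict partitions as follows. Let $B_{\lambda\nu}=b_\gamma(\nu/\lambda)$. Let $Y_{\lambda\nu}=1$ if $\nu/\lambda$ is a rook strip, and let $X_{\lambda\nu}=1$ if it is a short rook strip. Empty strips are allowed, and all other entries are zero.

\begin{proposition}\label{commute-prop}
It holds that $XYB=BXY$.
\end{proposition}

\begin{proof}
Let $R^\sigma_{\lambda\nu}$ (respectively, $L^\sigma_{\lambda\nu}$) count the pairs $(\epsilon,T)$ of shape $\nu/\lambda$ with $\epsilon\cdot\row(T)=\gamma$ such that $\epsilon_{d+1}=\sigma$ (respectively, $\epsilon_d=\sigma$) for each main diagonal entry $d$. Thus $B=R^+$.

Apply Lemma~\ref{switch-lem} for $j=0,\dots,N$ to the tableaux with value $\gamma$. At the start the boxes containing $\bullet$ form an inner rook strip, and at the end they form an outer one. Since $\epsilon_0=\epsilon_{N+1}=+$, both strips may meet the main diagonal when $\sigma=+$, and neither may when $\sigma=-$. Summing over $\epsilon$ gives
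\[
YR^+=L^+Y\qquad\text{and}\qquad XR^-=L^-X.
\]

For a fixed $T$, the pairs $\{d,d+1\}$ with $d\in D_0$ are disjoint. Reverse both signs in each such pair on which $\epsilon$ is constant. This preserves $\epsilon\cdot w_{D_0}$, and it exchanges the conditions $\epsilon_{d+1}=\sigma$ and $\epsilon_d=-\sigma$. Therefore $R^\sigma=L^{-\sigma}$, and
\[
XYB=XL^+Y=XR^-Y=L^-XY=BXY.\qedhere
\]
\end{proof}

\subsection{Multiplication}

Fix $n\geq 1$, work in the variables $x_1,\dots,x_n$, and let $\Pi_r=\prod_{i\le r}(1+x_i)$. The following Chevalley formula is known \cite{BR,BCMP}. We include a short proof of the form we need.

\begin{lemma}\label{chev-lem}
It holds that $\Pi_n^2\,GQ_\lambda=\sum_\nu(XY)_{\lambda\nu}GQ_\nu$.
\end{lemma}

\begin{proof}
We may assume that $\lambda$ has $r\le n$ parts. Move $\Pi_n^2=\Pi_r^2\,(1+GQ_1(x_{r+1},\dots,x_n))$ inside the sum \eqref{Q-eq}, and expand $GQ_1$ by the same formula. This gives
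\[
\Pi_n^2\,GQ_\lambda=\mathsf Q_r(x^\lambda\Pi_r^2)+\mathsf Q_{r+1}(x^\lambda\Pi_r^2x_{r+1}).
\]
Let $J_r\subseteq\ZZ[x_1,\dots,x_r]$ be spanned by the products $(1+x_i)g$, where $i<r$ and $g$ is symmetric in $x_i,x_{i+1}$. Then $\mathsf Q_r(J_r)=0$ by antisymmetry. Also $\Pi_rJ_r\subseteq J_r$ and $x_{r+1}J_r\subseteq J_{r+1}$.

Let $\mu$ be strict with $r$ parts. For $i=r,\dots,2$ in turn, delete the factor $1+x_i$ from $x^\mu\Pi_r$ if $\mu_{i-1}=\mu_i+1$. Each deletion changes the product by an element of $J_r$. Hence $x^\mu\Pi_r\equiv\sum_\nu X_{\mu\nu}x^\nu$ modulo $J_r$. Applying this twice gives
\[
\mathsf Q_r(x^\lambda\Pi_r^2)=\sum_{\mu,\nu}X_{\lambda\mu}X_{\mu\nu}GQ_\nu.
\]
Likewise $x^\lambda\Pi_r^2x_{r+1}\equiv\sum_\mu X_{\lambda\mu}x^\mu\Pi_rx_{r+1}$ modulo $J_{r+1}$. A term with $\mu_r=1$ lies in $J_{r+1}$. Every other term contributes the rook strips $\nu/\mu$ that contain the box $(r+1,r+1)$.
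\end{proof}

\begin{lemma}\label{wall-lem}
Let $H$ and $P\ne0$ be polynomials in $n$ variables. Suppose that for all $k\ge0$, every monomial $x^\alpha$ appearing in $\Pi_n^{2k}H$ has $P(\alpha)=0$. Then $H=0$.
\end{lemma}

\begin{proof}
Let $\theta_i=x_i\,\partial/\partial x_i$. The expression $\Pi_n^{-2k}P(\theta)(\Pi_n^{2k}H)$ is a polynomial in $k$, and it vanishes for all $k\ge0$. Its coefficient of $k^{\deg P}$ is
\[
P_{\mathrm{top}}\Bigl(\tfrac{2x_1}{1+x_1},\dots,\tfrac{2x_n}{1+x_n}\Bigr)H,
\]
where $P_{\mathrm{top}}$ is the part of $P$ of highest degree. The first factor is nonzero, so $H=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $F'_\gamma=\sum_w\mult_\gamma(w)G_{w^{-1}}$. Its coefficient $f_\alpha$ of $x^\alpha$ counts the signed Hecke words $(\epsilon,v^n\cdots v^1)$ for $\gamma$ in which each $v^j$ is strictly increasing of length $\alpha_j$. In $n$ variables, set
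\[
\Phi_\lambda=\sum_\nu B_{\lambda\nu}GQ_\nu-F'_\gamma\,GQ_\lambda .
\]
This is zero if $\lambda$ has more than $n$ parts. By Proposition~\ref{commute-prop} and Lemma~\ref{chev-lem},
\begin{equation}\label{phi-eq}
\Pi_n^2\,\Phi_\lambda=\sum_\nu(XY)_{\lambda\nu}\Phi_\nu .
\end{equation}

Call $\lambda$ \emph{generic} if it has exactly $n$ parts and $\lambda_i-\lambda_{i+1}>N+1$ for all $i<n$. Suppose $\lambda$ is generic and $0\le\alpha_i\le N+1$ for $i\in[n]$. The rows of $(\lambda+\alpha)/\lambda$ share no column and avoid the main diagonal, so $B_{\lambda,\lambda+\alpha}=f_\alpha$. Since $F'_\gamma$ is symmetric, $F'_\gamma\,GQ_\lambda=\mathsf Q_n(F'_\gamma x^\lambda)=\sum_\alpha f_\alpha GQ_{\lambda+\alpha}$. Thus $\Phi_\lambda=0$.

Suppose instead that $\lambda$ has at most $n$ parts and is not generic. Let $\Delta=\prod_{i<j}(x_i-x_j)$. By \eqref{Q-eq}, every exponent vector $\alpha$ in $\Delta\Phi_\lambda$ lies within a bounded distance of a permutation of $(\lambda_1,\dots,\lambda_n)$, and the bound depends only on $n$ and $N$. So there is a constant $C$, independent of $\lambda$, such that $\alpha_i\le C$ for some $i$ or $|\alpha_i-\alpha_j|\le C$ for some $i\ne j$.

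Hence the exponents of all the polynomials $\Delta\Phi_\lambda$ lie on one finite union of hyperplanes. By \eqref{phi-eq}, the same is true of $\Pi_n^{2k}\Delta\Phi_\lambda$. Lemma~\ref{wall-lem} gives $\Phi_\lambda=0$ for all $\lambda$. As $n$ is arbitrary, the theorem holds with $F'_\gamma$ in place of $F_\gamma$.

It remains to show that $F'_\gamma=F_\gamma$. Let $U_i$ act on the right by $\gamma\mapsto\gamma\cdot i$ on the span of all signed involutions, modulo those not supported in $[N]$. Let $\mathbf v$ be the sum of the sign sequences supported in $[N]$, and put
\[
A(x)=(1+xU_0)\cdots(1+xU_N)\qquad\text{and}\qquad\bar x=-x/(1+x).
\]
The operators $A(x)$ commute with one another \cite{FK}, and $A(\bar x)^{-1}=(1+xU_N)\cdots(1+xU_0)$. Formula \eqref{Q-eq} shows that $GQ_\nu(x,\bar x)=0$ for $\nu\ne\emptyset$. So the expansions of the functions $F'_\gamma$ just obtained give $\mathbf vA(x)A(\bar x)=\mathbf v$. Therefore
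\[
\mathbf vA(x_n)\cdots A(x_1)=\mathbf vA(\bar x_1)^{-1}\cdots A(\bar x_n)^{-1}.
\]
The coefficients of $\gamma$ on the two sides are $F'_\gamma$ and $F_\gamma$.
\end{proof}

\subsection{Straight shapes}

Suppose $\gamma'$ is supported in $[d+2,\infty)$ and $p>d$. Applying the word $d(d+1)\cdots(p-1)$ creates the cycle $(d,d+1)$ and then conjugates by $s_{d+1},\dots,s_{p-1}$ in turn. The result has the cycle $(d,p)$, and it determines $\gamma'$.

\begin{lemma}\label{row-lem}
Suppose the least element $d$ of the support of $\gamma=(z,S)$ has $p:=z(d)>d$. If $(\epsilon,T)$ is counted by $b_\gamma(\nu)$, then the first row of $T$ consists of $d,d+1,\dots,p-1$ followed by letters greater than $p$. Its last letter $q$ satisfies $\gamma\cdot q=\gamma$. If $T'$ consists of the other rows, then $\epsilon\cdot\row(T')$ is supported in $[d+2,\infty)$.
\end{lemma}

\begin{proof}
Let $d'=T_{11}$. The other letters in the first row exceed $d'$, those in $T'$ exceed $d'+1$, and $\epsilon_{d'+1}=+$. A negative sign of $\epsilon$ at a position $j\le d'$ would therefore survive in $\gamma$. The first such position would be the least element of the support, contrary to our hypothesis. So $\epsilon\cdot\row(T')$ is supported in $[d'+2,\infty)$, and $d'=d$. The initial run of consecutive letters in the first row creates the cycle containing $d$, and later letters do not move this cycle. The claim about $q$ holds since $q$ is applied last.
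\end{proof}

\begin{proof}[Proof of Corollary~\ref{lr-cor}]
Let $\mu\ne\emptyset$ and $\mu'=(\mu_2,\mu_3,\dots)$. Then $z_\mu=(1^2\times z_{\mu'})\cdot12\cdots\mu_1$. By induction, $\lh(z_\mu)=|\mu|$, the least element of the support is $1$, $z_\mu(1)=\mu_1+1$, and $z_\mu$ has no descent greater than $\mu_1$.

By Lemma~\ref{row-lem}, any pair $(\epsilon,T)$ counted by $b_{z_\mu}(\nu)$ has first row $12\cdots\mu_1$, and so $\epsilon\cdot\row(T')=1^2\times z_{\mu'}$. By induction the only such pair is $(1,T_\mu)$. The base case holds because $\gamma\cdot i$ is never the unsigned identity. Thus $F_{z_\mu}=GQ_\mu$ by Theorem~\ref{main-thm} with $\lambda=\emptyset$, and the corollary is the case $\gamma=z_\mu$ of that theorem.
\end{proof}

\section{Symmetric matrix Schubert varieties}\label{minor-sect}

From now on $\beta=-1$. Fix $n$, let $R=\CC[u_{pq}:1\le p\le q\le n]$, and let $\cU=(u_{pq})$ be the generic symmetric matrix. Our strategy follows the Gr\"obner geometry of \cite{KM} and the Yang--Baxter method of \cite{FK}, but the monomial ideals that arise are not square-free.

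\subsection{Gates and routes}

A \emph{height function} is a symmetric map $h:\ZZ^2\to\ZZ$ that changes by $\pm1$ between adjacent points and equals $|p-q|$ outside $[n-1]^2$. Necessarily $h(p,q)\ge|p-q|$. For $z\in I_n$, let $h_z$ be the height function with $h_z(p,q)=q-p+2c_z(p,q)$ for $p\le q$. Then
\[
h_z(p,q)=p+q-2\operatorname{rank}z_{[p][q]}\qquad\text{for }p,q\in[n].
\]
For a symmetric matrix $M$ of size at least $n$, let $I_h(M)$ be generated by the minors of $M_{[p][q]}$ of size greater than $\frac12(p+q-h(p,q))$, for $p,q\in[n-1]$. Let $H(h)$ be the Hilbert series of $R/I_h(\cU)$.

A \emph{gate} $(k;m)$ has a \emph{site} $k\in\ZZ$ and a \emph{capacity} $m\ge0$. A point of $\ZZ^2$ \emph{passes} this gate if at most $m$ of its two coordinates equal $k$. Using the $\ell^1$-norm, define
\[
(\phi_k^mh)(P)=\max\{h(P')-|P-P'|:P'\text{ passes }(k;m)\}.
\]
This is again a height function. It equals $h$ if $m\ge2$ or $k\notin[n-1]$.

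A \emph{route} through a list of $l$ gates is a sequence of points $P_0,\dots,P_{l+1}$ in which $P_j$ passes the $j$th gate for $j\in[l]$. Its length is $\sum_j|P_j-P_{j+1}|$. We picture the coordinates as two particles moving on $\ZZ$. Sorting the coordinates of every point gives a route that is no longer. Two lists of gates are \emph{equivalent} if they give the same minimal length between any two sorted endpoints. Equivalent lists may be exchanged inside longer lists.

We use Lusztig's involution \cite{Lusztig} on triples of nonnegative integers, $(m_1,m_2,m_3)\mapsto(m_1',m_2',m_3')$. It satisfies, and is determined by,
\begin{equation}\label{lus-eq}
m_2'=\min(m_1,m_3),\quad m_2=\min(m_1',m_3'),\quad m_1'+m_2'=m_2+m_3,\quad m_2'+m_3'=m_1+m_2.
\end{equation}

\begin{lemma}\label{gate-lem}
Gates whose sites differ by at least $2$ commute up to equivalence. The lists $(k;m_1)(k+1;m_2)(k;m_3)$ and $(k+1;m_1')(k;m_2')(k+1;m_3')$ are equivalent.
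\end{lemma}

\begin{proof}
Suppose $P_1$ passes a gate at site $k$ and $P_2$ passes a gate at site $l$, where $|k-l|\ge2$. Form $P$ from $P_1$ as follows: each coordinate that equals $l$ in $P_1$ but not in $P_2$ moves one step toward its value in $P_2$. Then $P$ passes both gates and lies between $P_1$ and $P_2$. This proves the first claim.

For the second, take $k=1$ and fix sorted endpoints. A particle that starts or ends outside $\{1,2\}$ can avoid both sites at no extra cost. Any other particle either travels directly, or pays an extra cost of at least $2$; for exactly $2$ it can avoid both sites. So it suffices to show that the same collections of particles can travel directly through the two lists.

Suppose $n_{ij}$ particles travel directly from $i$ to $j$. Since the endpoints are sorted, $n_{12}n_{21}=0$. In the first list, a particle $1\to1$ uses the first and third gates, and a particle $2\to2$ uses the second. A particle $1\to2$ needs the first or the second, and a particle $2\to1$ needs the second or the third. The conditions are thus
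\[
n_{11}\le\min(m_1,m_3),\quad n_{22}\le m_2,\quad n_{11}+n_{22}+n_{12}\le m_1+m_2,\quad n_{11}+n_{22}+n_{21}\le m_2+m_3 .
\]
For the second list, the same four quantities are bounded by $m_2'$, $\min(m_1',m_3')$, $m_2'+m_3'$, and $m_1'+m_2'$. These bounds agree by \eqref{lus-eq}.
\end{proof}

Let $\mu=\prod u_{pq}^{\mu_{pq}}$ be a monomial. Attach the gate $(p+q-1;\mu_{pq})$ to each pair $p<q$. List these gates by rows $p=1,2,\dots,n-1$, with $q$ decreasing in each row. An \emph{exit} is any integer other than the numbers $2p-1$ with $p\in[n]$ and $\mu_{pp}=0$. Let $d_\mu(P)$ be the minimal length of a route through this list from $P$ to a point $(k,k)$, where $k$ is an exit. Define
\[
C(h)=\sum_{\mu:\ h\le d_\mu}\deg(\mu),\qquad\text{where }\deg(\mu)=\prod_{p\le q}(a_pa_q)^{\mu_{pq}}.
\]

\begin{proposition}\label{exchange-prop}
If $i\in[n-1]$ and $t=a_{i+1}/a_i$, then $\displaystyle\sum_{m\ge0}t^m\,C(\phi_i^mh)=\frac{s_iC(h)}{1-t}$.
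\end{proposition}

\begin{proof}
The condition $\phi_i^mh\le d_\mu$ says that $h$ is bounded by the distance to an exit when an extra gate $(i;m)$ is placed in front of the list for $\mu$. We move this gate through the list, changing capacities bijectively without changing that distance.

\emph{Rows $p<i$.} The extra gate enters row $p$ at site $p+i-1$. Commute it up to the gates for $(p,i+1)$ and $(p,i)$, and apply Lemma~\ref{gate-lem} to these three gates. The last of the new gates becomes the extra gate. It has site $p+i$ and commutes past the rest of the row.

\emph{The diagonal.} Use commutations to interleave rows $i$ and $i+1$ in the order
\[
(i,n),\ (i+1,n),\ \dots,\ (i,i+2),\ (i+1,i+2),\ (i,i+1).
\]
The extra gate, now at site $2i-1$, commutes up to the gate for $(i,i+1)$. Later rows have sites at least $2i+4$, so we may treat these two gates as the last ones. Subtract $2i-2$ from all sites, so that they have sites $1$ and $2$. Let $m_3$ be the capacity of the extra gate, and write
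\[
\mu_{i,i+1}=2\delta+e\ \text{ with }e\in\{0,1\},\qquad m_1=2\mu_{ii}+e,\qquad m_2=2\mu_{i+1,i+1}+e.
\]
The sites $0,2,4$ are exits. Site $1$ is an exit when $m_1\ge2$, and site $3$ is an exit when $m_2\ge2$.

For $1\le p\le q\le 3$, inspection shows that the distance from $(p,q)$ through the two gates to an exit equals $q-p$ exactly under these conditions:
\[
\begin{array}{ll@{\qquad}ll}
(1,1):&\min(m_1,m_3)\ge2,&(3,3):&m_2\ge2,\\
(1,2):&\delta+\min(m_1,m_3)>0,&(2,3):&\delta+m_2>0,\\
(1,3):&\delta+m_2+m_3>0,&(2,2):&\delta>0.
\end{array}
\]
Otherwise the distance is $q-p+2$, except that it is $4$ at $(2,2)$ when $\delta=m_1+m_2=0$. From any other starting point, some shortest route avoids the sites $1,2,3$ after its first step.

Replace the extra gate by $(3;m_1')$, and define new exponents by
\[
\mu'_{i,i+1}=2\delta+e',\qquad m_2'=2\mu'_{ii}+e',\qquad m_3'=2\mu'_{i+1,i+1}+e',\qquad e'\in\{0,1\}.
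\]
This is a bijection, since $m_2'+m_3'=m_1+m_2$ is even. The new table is obtained by exchanging sites $1$ and $3$ and substituting $(m_3',m_2',m_1')$ for $(m_1,m_2,m_3)$. By \eqref{lus-eq} it equals the old table.

\emph{Columns $q>i+1$.} In the original numbering the extra gate is now at site $2i+1$. For $q=i+2,\dots,n$, apply Lemma~\ref{gate-lem} to the gates for $(i,q)$ and $(i+1,q)$ followed by the extra gate. Each time, the first new gate becomes the extra gate. It ends at site $n+i$ and commutes to the front of the list.

We have constructed a bijection $(m,\mu)\mapsto(m',\mu')$. Since $\phi_{n+i}^{m'}h=h$, we have $\phi_i^mh\le d_\mu$ if and only if $h\le d_{\mu'}$. Give the extra gate weight $t$ per unit of capacity, and apply $s_i$ to the degree of each variable once it has been processed. The last two equations in \eqref{lus-eq} show that every move preserves the total weight. So $t^m\deg(\mu)=t^{m'}s_i\deg(\mu')$, and the identity follows.
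\end{proof}

\subsection{Ideals of minors}

\begin{lemma}\label{lead-lem}
Let $M$ be the Gram matrix of vectors $v_1,v_2,\dots$ over a commutative ring, and let $u$ be an indeterminate. Let $M'$ be the Gram matrix after replacing $(v_k,v_{k+1})$ by $(uv_k+v_{k+1},v_k)$. Every element of $I_{\phi_k^mh}(M)$ is the coefficient of $u^m$ in an element of $I_h(M')$ of degree at most $m$ in $u$.
\end{lemma}

\begin{proof}
These coefficients form an ideal $L_m$, and $L_0\subseteq L_1\subseteq\cdots$. By Laplace expansion, $I_{\phi_k^mh}(M)$ is generated by the minors attached to points $(p,q)$ that pass $(k;m)$. At such points $\phi_k^mh=h$.

If $p\ne k$, the change of basis acts invertibly on the first $p$ rows, so it can be undone without changing the ideal of minors. If $p=k$, it replaces row $k$ by $u\cdot(\text{row }k)+(\text{row }k+1)$. The same holds for columns. So each of our minors of $M$ lies in $L_j$ for some $j$ that is at most the number of coordinates of $(p,q)$ equal to $k$. This number is at most $m$.
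\end{proof}

\begin{lemma}\label{bound-lem}
Every height function has $H(h)\le C(h)$ coefficientwise.
\end{lemma}

\begin{proof}
Take vectors $v_1,f_1,\dots,v_n,f_n$ with $(v_p,v_p)=u_{pp}$, $(v_p,f_p)=1$, and all other pairings zero. Let $M$ be their Gram matrix. Go through the pairs $p<q$ in the reverse of our order, and apply the change of basis in Lemma~\ref{lead-lem} with $k=p+q-1$ and $u=u_{pq}$. This moves $f_p$ past $v_q$ and adds $u_{pq}f_p$ to $v_q$. The upper left $n\times n$ corner of the final Gram matrix is $\cU$.

Suppose $h\not\le d_\mu$. Apply to $h$, in order, the operators $\phi_k^m$ given by the gates of $\mu$, and call the result $h'$. Then $h'(k,k)>0$ for some exit $k$, so $\det M_{[k][k]}\in I_{h'}(M)$. This determinant is $\pm1$ if $k$ is even and $\pm u_{pp}$ if $k=2p-1$. Hence $\prod_pu_{pp}^{\mu_{pp}}\in I_{h'}(M)$.

Repeated use of Lemma~\ref{lead-lem} now gives an element of $I_h(\cU)$ with leading monomial $\mu$. Here the term order is lexicographic, with the off-diagonal variables first and in their listed order. So every standard monomial satisfies $h\le d_\mu$.
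\end{proof}

For each pair $\{x,x\cdot i\}\subseteq I_n$ we have
\begin{equation}\label{phi0-eq}
\phi_i^0h_{x\cdot i}=h_x .
\end{equation}
Indeed, $\phi_i^0$ acts on one coordinate at a time. On the rank table of a permutation $w$, the two steps replace $w$ by the shorter of $w,ws_i$ and then by the shorter of $w,s_iw$.

\begin{theorem}\label{prime-thm}
If $z\in I_n$, then $I_{h_z}(\cU)$ is prime and $H(h_z)=C(h_z)$.
\end{theorem}

\begin{proof}
First let $z=n\cdots321$. The ideal is $\langle u_{pq}:p+q\le n\rangle$. Suppose $\mu_{pq}>0$, where $p\le q$ and $p+q\le n$. A particle can pass a whole row of gates, using no capacity, by taking one step to the right. So a route from $(p,q)$ can reach $(2p-1,p+q-1)$ after $p-1$ rows, with length $2p-2$.

If $p=q$, the route then stays at this exit. If $p<q$, it stays in place through row $p$ and then moves to $(2p,2p)$. In both cases $d_\mu(p,q)\le p+q-2<h_z(p,q)$. Thus $C(h_z)\le H(h_z)$, and equality holds by Lemma~\ref{bound-lem}.

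Now assume that $I_h(\cU)$ is prime and $H(h)=C(h)$. Apply Lemma~\ref{lead-lem} to $\cU$ with $k=i$, giving $u$ degree $t=a_{i+1}/a_i$. The entries of $\cU'$ and $u$ freely generate $R[u]$. So $I_h(\cU')$ is prime, and the quotient has Hilbert series $s_iH(h)/(1-t)$. Filtering by degree in $u$ gives
\[
\frac{s_iH(h)}{1-t}=\sum_mt^m\operatorname{Hilb}(R/L_m)\le\sum_mt^mH(\phi_i^mh)\le\sum_mt^mC(\phi_i^mh)=\frac{s_iC(h)}{1-t}.
\]
All coefficients are finite and the two ends agree, so equality holds termwise. In particular $H(\phi_i^0h)=C(\phi_i^0h)$, and $I_{\phi_i^0h}(\cU)=L_0=I_h(\cU')\cap R$ is prime. The theorem follows from \eqref{phi0-eq} by downward induction on $\lh(z)$.
\end{proof}

\subsection{A recurrence}

Call $i$ a \emph{crossing descent} of $z\in I_n$ if $z(i+1)<i$ and $z(i)>i+1$. In this case consider the cycles $(p,q)$ of $z$ with $p\le i<q$. List those for which the interval $[p,q]$ is minimal under inclusion as $(p_0,q_0),\dots,(p_k,q_k)$, from left to right. Then $q_0=i+1$ and $p_k=i$. Define $y=y(z,i)$ by replacing these cycles with
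\[
(p_0,q_1),\ (p_1,q_2),\ \dots,\ (p_{k-1},q_k).
\]
The involution $y$ fixes $i$ and $i+1$ and has one cycle fewer than $z$.

\begin{lemma}\label{cross-lem}
Let $i$ be a descent of $z\in I_n$.
\begin{enumerate}
\item[(a)] If $z(i)=i+1$, then $\phi_i^1h_z=h_{zs_i}$. If $z(i)\ne i+1$ and $i$ is not crossing, then $\phi_i^1h_z=h_z$.
\item[(b)] If $i$ is crossing, then $\phi_i^1h_z=\min(h_z,h_y)$ and $h_{ys_i}=\max(h_z,h_y)$.
\item[(c)] Suppose $i$ is crossing, and $d=d_\mu$ for a monomial $\mu$ or $d=h_x$ for $x\in I_n$. If $d\ge\phi_i^1h_z$, then $d\ge h_z$ or $d\ge h_y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operator $\phi_i^1$ changes only the value at $(i,i)$, replacing it by $\max(h(i-1,i),h(i,i+1))-1$. For $h=h_z$, this lowers the value by $2$ if $z(i+1)\le i<z(i)$, and otherwise does nothing. Part (a) follows.

For (b), fix $p\le q$, and let $\alpha=\#\{l:p_l\le p\}$ and $\omega=\#\{l:q_l\le q\}$. The listed cycles contribute $\max(\alpha-\omega,0)$ to $c_z(p,q)$. Their replacements contribute $\max(\min(\alpha,k)-\max(\omega,1)+1,\,0)$ to $c_y(p,q)$. So $c_y(i,i)=c_z(i,i)-1$, and $c_y=c_z+1$ on the set
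\[
\Omega=\{(p,q):p<i<q\text{ and $z$ has no cycle $(p',q')$ with }p<p'\le i<q'\le q\}.
\]
Elsewhere $c_y=c_z$. This proves (b).

For (c), we first show that
\begin{equation}\label{submod-eq}
d(p,i)+d(i,q)\le d(p,q)+d(i,i)\qquad\text{for }p\le i\le q.
\end{equation}
When $d=h_x$, the difference between the two sides is twice the number of cycles $(p',q')$ of $x$ with $p<p'\le i<q'\le q$. When $d=d_\mu$, take shortest sorted routes from $(p,q)$ and $(i,i)$, and form their coordinatewise minimum and maximum. The sorted points passing a given gate are closed under these operations, as are the points $(k,k)$ with $k$ an exit. So we obtain routes from $(p,i)$ and $(i,q)$ whose total length is no greater.

Now suppose $d\ge\phi_i^1h_z$ but $d\not\ge h_z$. By parity, $d(i,i)=h_z(i,i)-2$. For $(p,q)\in\Omega$, the function $h_z$ satisfies \eqref{submod-eq} with equality. Therefore $d(p,q)\ge h_z(p,q)+2$ on $\Omega$, and so $d\ge h_y$.
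\end{proof}

\begin{theorem}\label{rec-thm}
The family $\kappa_z=\GO_z$ satisfies the following recurrence. If $i$ is a descent of $z\in I_n$ with $z(i)\ne i+1$, then
\begin{equation}\label{rec-eq}
\kappa_{s_izs_i}=\begin{cases}\pi_i\kappa_z&\text{if $i$ is not crossing,}\\ \pi_i(\kappa_z-\kappa_{ys_i})+\kappa_y&\text{if $i$ is crossing and }y=y(z,i).\end{cases}
\end{equation}
\end{theorem}

\begin{proof}
Let $K(h)=C(h)\prod_{p\le q}(1-a_pa_q)$, so that $K(h_z)=\GO_z$ by Theorem~\ref{prime-thm}. Proposition~\ref{exchange-prop} rearranges to
\[
\pi_iK(h)=K(\phi_i^0h)+t\bigl(K(\phi_i^1h)-K(h)\bigr).
\]
The non-crossing case follows from \eqref{phi0-eq} and Lemma~\ref{cross-lem}(a). In the crossing case, parts (b) and (c) of that lemma give $K(\phi_i^1h_z)=\GO_z+\GO_y-\GO_{ys_i}$ by inclusion--exclusion. Hence
\[
\pi_i\GO_z=\GO_{s_izs_i}+t(\GO_y-\GO_{ys_i})\qquad\text{and}\qquad\pi_i\GO_{ys_i}=\GO_y+t(\GO_y-\GO_{ys_i}).
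\]
Subtracting gives \eqref{rec-eq}.
\end{proof}

Let $\dom_{k,n}=(1,n)(2,n-1)\cdots(k,n+1-k)$ for $0\le 2k\le n$. Every other element of $I_n$ has an ascent $i$ at which $i$ and $i+1$ are not both fixed. In \eqref{rec-eq}, the involutions $z$ and $ys_i$ have as many cycles as $s_izs_i$ and lie strictly above it, while $y$ has fewer cycles. So \emph{a solution of \eqref{rec-eq} is determined by its values at the involutions $\dom_{k,n}$.}

\section{Orthogonal Grothendieck polynomials}\label{orth-sect}

Let $\mathcal V_n$ be the free abelian group on the signed involutions supported in $[n]$. Define operators $\pi_i$ on $\mathcal V_n$ for $i\in[n-1]$ by
\begin{equation}\label{pi-eq}
(1-\pi_i)\gamma=\sum_{\gamma'\cdot i=\gamma}(-1)^{\lh(\gamma)-\lh(\gamma')}\gamma'.
\end{equation}
Thus $\pi_i\gamma=\gamma$ if $\gamma\cdot i\ne\gamma$. Otherwise $\pi_i\gamma$ is the sum of the $\gamma'\ne\gamma$ with $\gamma'\cdot i=\gamma$.

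\subsection{Resolutions}

We attach a class in $K(\Fl_n)$ to each $\gamma$. The construction is modeled on the Lusztig--Vogan module \cite{LV}, with signs recording local systems on orbits. The appearance of clans reflects Vogan duality \cite{Vogan}. We use no results from those papers.

Let $L$ be a finite product of finitely generated field extensions of $\CC$, with a map from $\operatorname{Spec}L$ to a smooth projective variety $W$. Choose a smooth projective model $f:Z\to W$ of $L$, and set $[L]=\sum_j(-1)^j[R^jf_*\mathcal O_Z]\in K(W)$. For a unit $\delta\in L$, write $L[\sqrt\delta]=L[s]/(s^2-\delta)$ and
\[
[L,\delta]=[L[\sqrt\delta]]-[L].
\]
Then $[L,1]=[L]$. We need two facts.
\begin{enumerate}
\item[(K1)] The class $[L]$ does not depend on $Z$, and it is unchanged when $L$ is replaced by the function field of a smooth conic over $L$. Indeed, $Rg_*\mathcal O=\mathcal O$ for a surjection $g$ of smooth projective varieties whose general fiber is a point or $\mathbb P^1$ \cite[Theorem 7.1]{Kollar}.
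\item[(K2)] One has $[L[\sqrt d],\delta]=[L,\delta]+[L,d\delta]$. To see this, take a $(\ZZ/2)^2$-equivariant smooth model $Z$ of $L[\sqrt d][\sqrt\delta]$. Quotient singularities are rational, so the four isotypic parts of $Rf_*\mathcal O_Z$ have classes $[L]$, $[L,d]$, $[L,\delta]$, and $[L,d\delta]$.
\end{enumerate}

Let $L_z$ be the ring of rational functions on $X_z$. (This variety has two components when $z$ has no fixed points in $[n]$.) Let $E_\bullet$ be its generic flag. Write $\Delta_j\in L_z^\times/(L_z^\times)^2$ for the discriminant of the form on $E_j$ modulo its radical, with $\Delta_0=1$.

The flag has an adapted basis whose Gram matrix is supported on the positions $(j,z(j))$. Since $-1$ is a square, it follows that $\Delta_j=\Delta_{j-1}$ unless $z(j)=j$. For $\gamma=(z,S)$ define
\[
\cM_\gamma=[L_z,\delta_\gamma]\in K(\Fl_n),\qquad\text{where }\delta_\gamma=\prod_{j\in S}\Delta_{j-1}\Delta_j .
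\]
In particular $\cM_z$ is the class of a resolution of $X_z$.

\begin{proposition}\label{res-prop}
The map $\gamma\mapsto\cM_\gamma$ commutes with each $\pi_i$, and $\fF_\gamma$ represents $\cM_\gamma$.
\end{proposition}

\begin{proof}
Consider a pair $\{z,z\cdot i\}$. Both orbit closures have the same image under $\rho_i$, and $X_z$ is the full preimage of this image \cite{RS}. Let $L$ be the ring of rational functions on the image. Then $L_z=L(\tau)$, and the classes $\Delta_j$ with $j\ne i$ come from $L$. By (K1) and flat base change, for $\delta\in L^\times$ we have
\[
\rho_{i*}[L_z,\delta]=[L,\delta]\qquad\text{and}\qquad\rho_i^*[L,\delta]=[L_z,\delta].
\]

Suppose the pair is complex, so that $L_{z\cdot i}=L$. For both involutions, a negative fixed point in $\{i,i+1\}$ contributes the factor $\Delta_{i-1}\Delta_{i+1}$. So if $\gamma=(z,S)$, then $\delta_\gamma$ and $\delta_{\gamma\cdot i}$ come from the same element of $L$. Hence $\pi_i\cM_{\gamma\cdot i}=\pi_i\cM_\gamma=\cM_\gamma$.

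Suppose the pair is real. The orthogonal complement of $E_{i-1}$ in $E_{i+1}$, modulo the radical, carries a nondegenerate binary form $\mathbf q$ over $L$ with discriminant $d=\Delta_{i-1}\Delta_{i+1}$. In $L_z$ we have $\Delta_{i-1}\Delta_i=\mathbf q(1,\tau)$. The generic points of $X_{z\cdot i}$ correspond to the isotropic lines of $\mathbf q$, so $L_{z\cdot i}=L[\sqrt d]$.

Fix the signs away from $i$ and $i+1$, and let $\delta\in L^\times$ be their contribution. The signs $++$ and $--$ at $i,i+1$ give the classes $[L_z,\delta]$ and $[L_z,d\delta]$. These are fixed by $\pi_i$, and by (K2) their sum is $\pi_i[L_{z\cdot i},\delta]$. For the signs $+-$ or $-+$, we have $\delta_\gamma\in L^\times\mathbf q(1,\tau)$. Then $L_z[\sqrt{\delta_\gamma}]$ is the function field of a smooth conic over $L$, so $\rho_{i*}\cM_\gamma=0$ by (K1). This verifies \eqref{pi-eq} in all cases.

The classes $\fG_w$ also satisfy \eqref{pi-eq}, with $w\circ s_i$ and $\ell$ in place of $\gamma\cdot i$ and $\lh$. So if $i_1\cdots i_l$ is a reduced word for $w\in S_n$, then the coefficient of $\fG_w$ in a class $\xi$ is $(-1)^l$ times the rank of $(1-\pi_{i_1})\cdots(1-\pi_{i_l})\xi$. The rank of $\cM_\gamma$ is $1$ if $\gamma$ is a sign sequence and $0$ otherwise. Thus the coefficient of $\fG_w$ in $\cM_\gamma$ is $(-1)^{\ell(w)-\lh(\gamma)}\mult_\gamma(w)$.
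\end{proof}

\subsection{Solving the recurrence}

For $x,z\in I_n$, define elements of $\mathcal V_n$ by
\[
\xi_x=\sum_{\gamma\succeq x}(-1)^{\lh(\gamma)-\lh(x)}\gamma
\qquad\text{and}\qquad
\kappa_z=\sum_{x\succeq z}\xi_x=\sum_\gamma(-1)^{\lh(\gamma)-\lh(z)}m_z(\gamma)\,\gamma .
\]

\begin{lemma}\label{kappa-lem}
The elements $\kappa_z$ satisfy \eqref{rec-eq}, and $\kappa_z=z$ when $z=\dom_{k,n}$.
\end{lemma}

\begin{proof}
By \eqref{pi-eq}, $(1-\pi_i)\xi_x$ is the sum of $(-1)^{\lh(\gamma)-\lh(x)}\gamma$ over all $\gamma$ with $\gamma\cdot i\succeq x$. So for each pair $\{x,x^+=x\cdot i\}$, Lemma~\ref{lift-lem} gives
\begin{equation}\label{xi-eq}
\pi_i(\xi_x+\xi_{x^+})=\xi_x+\xi_{x^+},\qquad\text{and}\qquad\pi_i\xi_{x^+}=\xi_x+\xi_{x^+}\text{ if the pair is complex.}
\end{equation}

Let $z$ and $i$ be as in \eqref{rec-eq}, and put $z'=s_izs_i$. If $i$ is not crossing, let $\Sigma=\{x\in I_n:x\succeq z\}$ and $\Sigma'=\{x\in I_n:x\succeq z'\}$. If $i$ is crossing, remove from $\Sigma$ the elements $\succeq ys_i$, and remove from $\Sigma'$ the elements $\succeq y$. Then \eqref{rec-eq} says that $\pi_i\sum_{\Sigma}\xi_x=\sum_{\Sigma'}\xi_x$. By \eqref{xi-eq}, it suffices to check three properties for each pair $\{x,x^+\}$.
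\begin{enumerate}
\item[(1)] The conditions $x^+\in\Sigma$, $x\in\Sigma'$, and $x^+\in\Sigma'$ are equivalent. Indeed, $x^+\succeq z$ implies $x\succeq z'$ by \eqref{phi0-eq}. This implies $x^+\succeq z'$, which implies $x^+\succeq z$ by Lemma~\ref{lift-lem}. The same argument applies with $(ys_i,y)$ in place of $(z,z')$.
\item[(2)] If $x\in\Sigma$ then $x^+\in\Sigma$. This follows from (1) because $\Sigma\subseteq\Sigma'$; in the crossing case, use $h_{ys_i}=\max(h_z,h_y)$.
\item[(3)] If the pair is real and $x^+\in\Sigma$, then $x\in\Sigma$. Indeed, $h_x=\phi_i^1h_{x^+}\ge\phi_i^1h_z$. By Lemma~\ref{cross-lem}, either $x\succeq z$, or $i$ is crossing and $x\succeq y$. In the crossing case, (1) gives $x\not\succeq y$, and hence also $x\not\succeq ys_i$.
\end{enumerate}

Now let $z=\dom_{k,n}$. The involutions $x\succeq z$ are those containing all $k$ cycles of $z$. Any $\gamma\succeq z$ contains these cycles too. If $\gamma\cdot i=\gamma$ for some $k<i<n-k$, then the terms of $m_z(\gamma)$ cancel in pairs $\{x,x\cdot i\}$ by Lemma~\ref{lift-lem}. Otherwise the middle $n-2k$ points of $\gamma$ are fixed and have equal signs, and then $\gamma\succeq z$ forces $\gamma=z$.
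\end{proof}

If $i$ is a non-crossing descent with $z(i)\ne i+1$, then \eqref{rec-eq} and \eqref{pi-eq} show that
\begin{equation}\label{simple-eq}
\kappa_z=z\quad\text{implies}\quad\kappa_{s_izs_i}=s_izs_i .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{orth-thm}]
For $z=\dom_{k,n}$, the variety $X_z=\{E_\bullet:E_{n-j}=E_j^\perp\text{ for }j\le k\}$ is a flag bundle over an isotropic Grassmannian. It is therefore smooth, so $[\mathcal O_{X_z}]=\cM_z$. By Theorem~\ref{rec-thm}, Proposition~\ref{res-prop}, and Lemma~\ref{kappa-lem}, the classes $[\mathcal O_{X_z}]$ and the images of the $\kappa_z$ solve \eqref{rec-eq} with the same initial values. Hence
\begin{equation}\label{class-eq}
\GO_z=\sum_\gamma(-1)^{\lh(\gamma)-\lh(z)}m_z(\gamma)\,\fF_\gamma\qquad\text{in }K(\Fl_n).
\end{equation}

Let $\iota:\mathcal V_n\to\mathcal V_{n'}$ be translation by $m\geq 0$, where $m+n\le n'$. It intertwines $\pi_i$ with $\pi_{m+i}$. We can reach $\iota(\dom_{k,n})$ from $\dom_{k,n'}$ by moving fixed points outward, and each such move uses a non-crossing descent. So \eqref{simple-eq} shows that $\kappa_{\iota(z)}=\iota(\kappa_z)$ for $z=\dom_{k,n}$. Both sides solve \eqref{rec-eq}, so this holds for all $z\in I_n$.

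Taking $m=0$, we find that \eqref{class-eq} holds in $K(\Fl_{n'})$ for all $n'\ge n$. It is therefore an identity of polynomials, and homogeneity restores $\beta$. Taking $m>0$ gives
\[
\GO_{1^m\times z}=\sum_\gamma m_z(\gamma)\,\beta^{\lh(\gamma)-\lh(z)}\,\fF_{1^m\times\gamma}.
\]
By Lemma~\ref{supp-lem}, $\fF_{1^m\times\gamma}=\sum_{w\in S_\ZZ}\mult_\gamma(w)\beta^{\ell(w)-\lh(\gamma)}\fG_{1^m\times w}$, which converges to $F_\gamma$. The formula for $\GQO_z$ now follows from Theorem~\ref{main-thm}. The claim about resolutions is part of Proposition~\ref{res-prop}.

Finally, Marberg and Wen \cite[\S2.3]{MW} show that each vexillary involution is obtained from some $\dom_{k,n'}$ by length-decreasing conjugations by simple transpositions, passing only through vexillary involutions. None of these steps uses a crossing descent. Such a step would produce cycles $(p,i)$ and $(i+1,q)$ with $p<i<i+1<q$, which form a $2143$ pattern. So $\kappa_z=z$ by \eqref{simple-eq}, and $\GO_z=\fF_z$.
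\end{proof}

\subsection{A negative coefficient}

\begin{proof}[Proof of Theorem~\ref{counter-thm}]
The involution $x=(1,4)(2,5)(3,6)$ has a crossing descent at $3$. We have $s_3xs_3=z=(1,3)(2,5)(4,6)$ and $y=y(x,3)=(1,5)(2,6)$. Conjugating $\dom_{2,6}$ and $\dom_{3,6}$ by $s_1$ gives $y$ and $ys_3$. Conjugating $ys_3$ by $s_2$ and then $s_1$ gives $x$. All of these steps are non-crossing, so \eqref{simple-eq} and \eqref{rec-eq} give
\[
\kappa_z=\pi_3(x-ys_3)+y=z-\gamma,\qquad\text{where }\gamma=(y,\{3,4\}).
\]
Since $\lh(z)=5$ and $\lh(\gamma)=7$, we have $\GO_z=\fF_z-\beta^2\fF_\gamma$ and $\GQO_z=F_z-\beta^2F_\gamma$.

By Lemma~\ref{row-lem}, a tableau for $z$ has first row $12$ or $124$. It has at least five boxes, so the first row is $124$. The other rows must then produce $(3,4)(5,6)$ or $(3,5)(4,6)$. The second option is impossible, since it would put $4$ in both of the boxes $(1,3)$ and $(2,3)$.

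A tableau for $\gamma$ has first row $1234$, and its other rows produce $((3,6),\{4,5\})$. Applying the lemma to the second rows, and listing rows from first to last, we obtain exactly these pairs:
\[
\begin{array}{c|c|c}
&T&\text{negative positions of }\epsilon\\\hline
z&124/35&\varnothing\text{ or }\{5,6\}\\
z&124/35/6&\{5,6\}\\
\gamma&1234/345&\{5,6\}\\
\gamma&1234/345/6&\{5,6\}
\end{array}
\]
This gives the stated expansion of $\GQO_z$.

The permutation $w=245613$ has the reduced word $3451234$. If this word creates a cycle containing $1$, then that cycle is $(1,5)$. Hence $\mult_z(w)=0$. On the other hand, $\epsilon\cdot w=\gamma$ exactly when $\epsilon$ is supported in $[6]$ with $\epsilon_1=\epsilon_2$, $\epsilon_3=\epsilon_4$, and $\epsilon_5=\epsilon_6=-$. So $\mult_\gamma(w)=4$.
\end{proof}

\end{document}
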